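# A short proof of the duality theorem for I-factorial quantum torsors

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Commer proved that if a Galois object for a locally compact quantum group is a type I factor, then its adjoint coaction makes it a Galois object for the dual quantum group, and that this construction is involutive. We give a short direct proof. The flip of $N\bar\otimes N$ is inner when $N$ is a type I factor. Multiplying the Galois unitary by the flip unitary turns its pentagon equation into the corresponding equation for the dual. Both parts of the theorem follow from this one identity.

## 1. Introduction

Let $(M,\Delta)$ be a locally compact quantum group, acting on $H=L^2(M)$, with dual $(\hat M,\hat\Delta)$. An ergodic integrable coaction $\alpha:N\to N\bar\otimes M$ has a *Galois isometry*
$$G_\alpha:K\otimes K\to K\otimes H,\qquad K=L^2(N),$$
whose definition is recalled in Section 2. It is denoted $\mathcal W^*$ in [4, 5].

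The pair $(N,\alpha)$ is a *Galois object*, or quantum torsor, if $G_\alpha$ is unitary. It is *I-factorial* if in addition $N$ is a type I factor. The *adjoint coaction* of a Galois object is
$$\mathrm{Ad}_\alpha(x)=G_\alpha(x\otimes1)G_\alpha^*,\qquad x\in N.$$

**Theorem** (De Commer [5, Theorem 3.2]). *If $(N,\alpha)$ is a I-factorial Galois object for $(M,\Delta)$, then $(N,\mathrm{Ad}_\alpha)$ is a I-factorial Galois object for $(\hat M,\hat\Delta)$, and*
$$\mathrm{Ad}_{\mathrm{Ad}_\alpha}=\alpha .$$

### Previous work

For finite-dimensional Hopf algebras, the result goes back to Ulbrich [9] and Doi–Takeuchi [6]; see also Aljadeff–Etingof–Gelaki–Nikshych [1, Section 5].

For locally compact quantum groups, the only proof I know is De Commer's [4, 5]. Later work, such as [2], quotes the theorem from there. That proof has three stages.

1. The theory of projective corepresentations in [3] shows that $\alpha(N)'\cap(N\rtimes M)$ is a Galois object for $\hat M'$.
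2. This Galois object is transported by modular conjugations and identified with $(N,\mathrm{Ad}_\alpha)$, using commutation relations from [3].
3. To obtain involutivity, the Galois unitary of $\mathrm{Ad}_\alpha$ is computed. This uses the GNS construction of the dual weight, two standard forms of $B(L^2(N))$, and four commuting squares of isometries.

### What is new

The proof below replaces all three stages. Let $F\in N\bar\otimes N$ be the flip unitary, let $\hat W$ be the multiplicative unitary of $\hat M$, and put $Y=G_\alpha F$. The new observation is that a one-line computation gives
$$(\mathrm{Ad}_\alpha\otimes\mathrm{id})(Y)=\hat W_{23}^*Y_{13}.$$
Suitable slices of $Y$ are then square integrable by the definition of the dual Haar weight. They show that $\mathrm{Ad}_\alpha$ is Galois. Ergodicity then forces
$$G_{\mathrm{Ad}_\alpha}=G_\alpha F(1\otimes u)$$
for some unitary $u$. Involutivity follows at once, with no need to compute $u$.

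Beyond the general facts listed in Section 2, the proof uses no crossed products, dual weights on crossed products, or modular conjugations. It quotes no result about Galois objects. It makes no separability, regularity or unimodularity assumption.

Galois objects can equivalently be defined by requiring that the crossed product be a type I factor, or that its canonical representation on $K$ be faithful [3; 4, Section 2]. The latter definition is used in [5], where the equivalence is already needed to define $\mathrm{Ad}_\alpha$. In Section 5 we check directly that our conclusion also holds in these forms, and we prove a converse.

## 2. Definitions and standard facts

Inner products are linear in the second variable, and $\omega_{\eta,\xi}=\langle\eta,\,\cdot\;\xi\rangle$. We use leg notation. The algebra $N$ acts in standard form on $K$, so $K$ is a GNS space for every normal semifinite faithful weight on $N$.

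We write $N\bar\otimes B(K,H)$ for the space of bounded operators $K\otimes K\to K\otimes H$ that intertwine the actions of $N'\otimes1$. It is a corner of $N\bar\otimes B(K\oplus H)$, so normal functionals and normal homomorphisms can be applied to its first leg.

### Quantum groups

We use the following facts from [7]. Let $\varphi$ be the left Haar weight of $M$. Its GNS map $\Lambda:\mathscr N_\varphi\to H$ is closed for the σ-weak and weak topologies. The multiplicative unitary $W\in M\bar\otimes\hat M$ satisfies
$$\Delta(a)=W^*(1\otimes a)W,\qquad \Lambda\big((\mu\otimes\mathrm{id})\Delta(c)\big)=(\mu\otimes\mathrm{id})(W^*)\Lambda(c) \tag{1}$$
for $a\in M$, $c\in\mathscr N_\varphi$ and $\mu\in M_*$. The dual acts on the same space $H$ and satisfies the same formulas, with $\hat W=W_{21}^*$.

The dual Haar weight $\hat\varphi$ has the following defining property. If $\mu\in M_*$ and $\theta\in H$ satisfy $\mu(a^*)=\langle\Lambda(a),\theta\rangle$ for all $a\in\mathscr N_\varphi$, then $(\mu\otimes\mathrm{id})(W)\in\mathscr N_{\hat\varphi}$ and $\hat\Lambda((\mu\otimes\mathrm{id})(W))=\theta$.

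A vector $\eta\in H$ is *right bounded* if there is $R_\eta\in B(H)$ with $R_\eta\Lambda(a)=a\eta$ for all $a\in\mathscr N_\varphi$. As for any normal semifinite faithful weight, these vectors are dense in $H$, and the ranges of the $R_\eta^*$ span a dense subspace [8, Sections VI.1 and VII.2]. Since $\omega_{\eta,\xi}(a^*)=\langle\Lambda(a),R_\eta^*\xi\rangle$, the defining property gives
$$\hat\Lambda\big((\omega_{\eta,\xi}\otimes\mathrm{id})(W)\big)=R_\eta^*\xi\qquad(\eta\text{ right bounded},\ \xi\in H). \tag{2}$$

### Coactions

A *coaction* is an injective unital normal $*$-homomorphism $\alpha:N\to N\bar\otimes M$ with $(\alpha\otimes\mathrm{id})\alpha=(\mathrm{id}\otimes\Delta)\alpha$. It is *ergodic* if $\alpha(x)=x\otimes1$ holds only for scalars $x$. We use two general facts, stated in [10] for left coactions.

**(A)** For any coaction, $\alpha(N)$ and $1\otimes B(H)$ generate $N\bar\otimes B(H)$ [10, Theorem 2.6(1)].

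**(B)** For an ergodic coaction, $(\mathrm{id}\otimes\varphi)\alpha(x)=\varphi_\alpha(x)1$ defines a normal faithful weight $\varphi_\alpha$ on $N$ [10, Proposition 1.3].

Let $\alpha$ be ergodic. Slicing the last leg shows that
$$T\in N\bar\otimes B(K),\quad(\alpha\otimes\mathrm{id})(T)=T_{13}\quad\Longrightarrow\quad T\in1\otimes B(K). \tag{3}$$

The coaction $\alpha$ is *integrable* if $\varphi_\alpha$ is semifinite, that is, if the left ideal $\mathscr N_\alpha=\{x:\varphi_\alpha(x^*x)<\infty\}$ is σ-weakly dense. In that case we write $\Lambda_\alpha:\mathscr N_\alpha\to K$ for the GNS map.

### The Galois isometry

Fix an orthonormal basis $(e_i)$ of $K$. For $x\in N$ and $\zeta\in K$, put $x_i=(\omega_{e_i,\zeta}\otimes\mathrm{id})\alpha(x)$. Then $(\omega_{\zeta,\zeta}\otimes\mathrm{id})\alpha(x^*x)=\sum_ix_i^*x_i$. By (B) and normality of $\varphi$,
$$\|\zeta\|^2\,\varphi_\alpha(x^*x)=\sum_i\varphi(x_i^*x_i). \tag{4}$$

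If $\alpha$ is integrable, polarizing (4) shows that
$$G_\alpha(\zeta\otimes\Lambda_\alpha(x))=\sum_ie_i\otimes\Lambda(x_i),\qquad x\in\mathscr N_\alpha, \tag{5}$$
defines an isometry. Since $\Lambda$ is closed and the $\omega_{e_i,\zeta}$ span a dense subspace of $B(K)_*$, this is equivalent to the definition used in [5]:
$$(\omega\otimes\mathrm{id})(G_\alpha)\Lambda_\alpha(x)=\Lambda\big((\omega\otimes\mathrm{id})\alpha(x)\big),\qquad\omega\in B(K)_*,\ x\in\mathscr N_\alpha. \tag{6}$$

The following identities are known [3]. We derive them from the definition.

**Lemma 1.** *Let $\alpha$ be ergodic and integrable, and put $G=G_\alpha$. Then $G\in N\bar\otimes B(K,H)$, and*
$$G(1\otimes x)=\alpha(x)G\quad(x\in N),\qquad(\alpha\otimes\mathrm{id})(G)=W_{23}^*G_{13}.$$

*Proof.* The right side of (6) depends only on $\omega|_N$. Hence $G$ intertwines the actions of $N'\otimes1$.

For $y\in\mathscr N_\alpha$ we have $(xy)_i=\sum_j\alpha(x)_{ij}\,y_j$, where $\alpha(x)_{ij}=(\omega_{e_i,e_j}\otimes\mathrm{id})\alpha(x)$. The sum $\sum_j\alpha(x)_{ij}\Lambda(y_j)$ converges to the $i$-th component of $\alpha(x)G(\zeta\otimes\Lambda_\alpha(y))$. Since $\Lambda$ is closed, it also equals $\Lambda((xy)_i)$. By (5), this proves the first identity.

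For $\omega\in N_*$, $\mu\in M_*$ and $x\in\mathscr N_\alpha$, formulas (6) and (1) give
$$\begin{aligned}
\big((\omega\otimes\mu)\alpha\otimes\mathrm{id}\big)(G)\,\Lambda_\alpha(x)
&=\Lambda\big((\mu\otimes\mathrm{id})\Delta((\omega\otimes\mathrm{id})\alpha(x))\big)\\
&=(\mu\otimes\mathrm{id})(W^*)\,(\omega\otimes\mathrm{id})(G)\,\Lambda_\alpha(x).
\end{aligned}$$
This proves the second identity. ∎

## 3. Recognizing a Galois unitary

The last identity in Lemma 1 characterizes the Galois unitary up to a unitary on its second leg. We state this for $\hat M$, where we need it. The idea is that of Vaes's result on semidual actions [10, Section 5], and we give a direct proof.

**Lemma 2.** *Let $\beta:N\to N\bar\otimes\hat M$ be an ergodic coaction. Suppose that $Y\in N\bar\otimes B(K,H)$ is a unitary with*
$$(\beta\otimes\mathrm{id})(Y)=\hat W_{23}^*Y_{13}. \tag{7}$$
*Then $(N,\beta)$ is a Galois object, and $G_\beta=Y(1\otimes u)$ for a unitary $u\in B(K)$.*

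*Proof.* Let $\eta\in H$ be right bounded, let $\xi\in K$, and put
$$y=(\mathrm{id}\otimes\omega_{\eta,\xi})(Y)\in N.$$
Apply $\omega\otimes\mathrm{id}\otimes\omega_{\eta,\xi}$ to (7), with $\omega\in N_*$. Since $\hat W_{23}^*=W_{32}$, we get
$$(\omega\otimes\mathrm{id})\beta(y)=(\omega_{\eta,\xi'}\otimes\mathrm{id})(W),\qquad\text{where }\xi'=(\omega\otimes\mathrm{id})(Y)\xi .$$
By (2), this element lies in $\mathscr N_{\hat\varphi}$, and its GNS vector is $R_\eta^*\xi'$. Taking $\omega=\omega_{e_i,\zeta}$ and writing $y_i=(\omega_{e_i,\zeta}\otimes\mathrm{id})\beta(y)$, we obtain
$$\sum_ie_i\otimes\hat\Lambda(y_i)=(1\otimes R_\eta^*)\,Y(\zeta\otimes\xi),\qquad\zeta\in K. \tag{8}$$

*Integrability.* The right side of (8) has finite norm, so $y\in\mathscr N_\beta$ by (4). If $y\zeta=0$ for all such $y$, then $Y(\zeta\otimes\xi)=0$ for all $\xi$, because right bounded vectors are dense. Hence $\zeta=0$. The σ-weak closure of the left ideal $\mathscr N_\beta$ is $Np$ for a projection $p$, and we have just shown that $\ker p=0$. So $p=1$, and $\beta$ is integrable.

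*Unitarity.* By (5), the left side of (8) is $G_\beta(\zeta\otimes\Lambda_\beta(y))$. The vectors on the right span a dense subspace of $K\otimes H$, because $Y$ is onto and the ranges of the $R_\eta^*$ span a dense subspace of $H$. So the isometry $G_\beta$ is unitary.

*The formula.* By Lemma 1 for $\hat M$, the operator $G_\beta$ also satisfies (7). Therefore
$$(\beta\otimes\mathrm{id})(Y^*G_\beta)=(Y^*G_\beta)_{13}.$$
By (3), the unitary $Y^*G_\beta$ has the form $1\otimes u$. ∎

## 4. Proof of the theorem

Let $(N,\alpha)$ be a Galois object, and write $G=G_\alpha$ and $\beta=\mathrm{Ad}_\alpha$. Thus
$$\alpha(x)=G(1\otimes x)G^*,\qquad\beta(x)=G(x\otimes1)G^*. \tag{9}$$

By (9), $(\alpha\otimes\mathrm{id})(G)=G_{12}G_{23}G_{12}^*$. Lemma 1 therefore gives the pentagon equation
$$G_{13}G_{12}=W_{23}G_{12}G_{23},$$
an identity of unitaries $K\otimes K\otimes K\to K\otimes H\otimes H$. Exchanging legs 2 and 3 gives
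$$G_{12}G_{13}=\hat W_{23}^*G_{13}G_{32}. \tag{10}$$

**Step 1. For any Galois object, $\beta$ is a coaction of $\hat M$ whose fixed point algebra is the centre of $N$.**

Clearly $\beta$ is an injective unital normal $*$-homomorphism into $N\bar\otimes B(H)$. Let $b\in\hat M'$ and $T=G^*(1\otimes b)G$. Since $1\otimes b$ commutes with $W$, Lemma 1 gives $(\alpha\otimes\mathrm{id})(T)=T_{13}$. By (3), $T$ commutes with $N\otimes1$, so $1\otimes b$ commutes with $\beta(N)$. Hence $\beta(N)\subseteq N\bar\otimes\hat M$.

Conjugating $x\otimes1\otimes1$ by the two sides of (10) gives
$$(\beta\otimes\mathrm{id})\beta(x)=\hat W_{23}^*\,\beta(x)_{13}\,\hat W_{23}=(\mathrm{id}\otimes\hat\Delta)\beta(x).$$

Central elements are fixed by $\beta$, since $G\in N\bar\otimes B(K,H)$. Conversely, suppose $\beta(x)=x\otimes1$. Then $x\otimes1$ commutes with $\alpha(N)$ by (9). It also commutes with $1\otimes B(H)$, so $x$ is central by (A).

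**Step 2. Multiplying by the flip.**

Now assume $N\cong B(\mathcal H)$. By Step 1, $\beta$ is ergodic. The flip of $\mathcal H\otimes\mathcal H$ gives a self-adjoint unitary $F\in N\bar\otimes N$ with
$$F(x\otimes y)F=y\otimes x,\qquad x,y\in N.$$
We let $F$ act on $K\otimes K$ through the inclusion $N\bar\otimes N\subseteq N\bar\otimes B(K)$. It should not be confused with the flip of $K\otimes K$. Define the unitary
$$Y=GF\in N\bar\otimes B(K,H).$$

Every $T\in N\bar\otimes B(K,H)$ satisfies $T_{32}F_{13}=F_{13}T_{12}$, as one sees on elementary tensors. Using (9), then (10), and then this relation for $T=G$, we find
$$(\beta\otimes\mathrm{id})(Y)=G_{12}G_{13}F_{13}G_{12}^*=\hat W_{23}^*G_{13}\,G_{32}F_{13}\,G_{12}^*=\hat W_{23}^*G_{13}F_{13}=\hat W_{23}^*Y_{13}.$$
These are operators $K\otimes H\otimes K\to K\otimes H\otimes H$. Thus $Y$ satisfies (7).

**Step 3. Conclusion.**

By Lemma 2, $(N,\beta)$ is a Galois object for $(\hat M,\hat\Delta)$, and $G_\beta=GF(1\otimes u)$ with $u$ unitary. It is I-factorial because its algebra is still $N$. Finally, for $x\in N$,
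$$\mathrm{Ad}_\beta(x)=G_\beta(x\otimes1)G_\beta^*=GF(x\otimes1)FG^*=G(1\otimes x)G^*=\alpha(x).$$
This proves the theorem. ∎

## 5. Two complements

Neither statement in this section is used above. We keep the notation of Section 4.

The first gives the conclusion of the theorem in its crossed product forms, without using the equivalence of the definitions.

**Proposition 3.** *If $(N,\alpha)$ is a I-factorial Galois object, then the crossed product $N\rtimes_\beta\hat M=(\beta(N)\cup(1\otimes M'))''$ equals $Y(1\otimes B(K))Y^*$. In particular it is a type I factor, and all its unital normal representations are faithful.*

*Proof.* By (7) and (3), exactly as in Step 1, $Y^*(1\otimes M')Y\subseteq1\otimes B(K)$. Also $Y^*\beta(x)Y=1\otimes x$. Hence $Y^*(N\rtimes_\beta\hat M)Y=1\otimes P$ for a von Neumann algebra $P$ with $N\subseteq P\subseteq B(K)$.

Let $t\in P'\subseteq N'$. Since $1\otimes t$ commutes with $F$,
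$$z:=Y(1\otimes t)Y^*=G(1\otimes t)G^*.$$
This operator commutes with $1\otimes M'$, so it lies in $N\bar\otimes M$. Lemma 1 gives
$$(\alpha\otimes\mathrm{id})(z)=W_{23}^*z_{13}W_{23}=(\mathrm{id}\otimes\Delta)(z).$$
For any coaction, the elements of $N\bar\otimes M$ on which $\alpha\otimes\mathrm{id}$ and $\mathrm{id}\otimes\Delta$ agree are exactly those of $\alpha(N)$ [10, Theorem 2.7]. So (9) gives $t\in N\cap N'=\mathbb C1$. Thus $P=B(K)$. ∎

The second shows that the type I hypothesis is necessary.

**Proposition 4.** *Let $(N,\alpha)$ be any Galois object. If $\beta=\mathrm{Ad}_\alpha$ is ergodic and integrable, then $N$ is a type I factor.*

*Proof.* By Step 1, $N$ is a factor, so $N$ and $N'$ generate $B(K)$. By Lemma 1 and (9), the isometry $T=G^*G_\beta\in N\bar\otimes B(K)$ satisfies
$$T(x'\otimes x)=(x'x\otimes1)T,\qquad x'\in N',\ x\in N.$$
Hence $TT^*$ commutes with $B(K)\otimes1$. It follows that $s\mapsto T^*(s\otimes1)T$ is a unital normal $*$-homomorphism of $B(K)$ onto $N'\bar\otimes N$. So $N'\bar\otimes N$ is of type I, and therefore so is $N$. ∎
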